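\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BA}{\mathbf{Bad}}
\newcommand{\Far}{\mathbf{Far}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\tn}[1]{\|#1\|_{\T}}
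\renewcommand{\epsilon}{\varepsilon}

\title{\textbf{Dimension of inhomogeneously badly approximable sets in homogeneous Diophantine classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatefi and Simmons proved that $\BA^\gamma\setminus\BA$ has full Hausdorff dimension for every real $\gamma\notin\Z$. We prove, for matrices of any size and any non-integral shift $\gamma$, that intersecting with $\BA^\gamma$ preserves the Hausdorff and packing dimensions of every Borel class defined by the homogeneous successive minima up to bounded factors. For a finite family of shifts there is exactly one obstruction, which we identify. One consequence is the Jarn\'ik--Besicovitch formula for systems of linear forms that are badly approximable for finitely many prescribed non-integral shifts.
\end{abstract}

\section{The problem and the main results}

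Fix $m,n\ge1$, put $d=m+n$, and let $\MM$ be the space of real $m\times n$ matrices. Write $|\cdot|$ for the Euclidean norm. The set of matrices that are \textit{badly approximable with shift} $\gamma\in\R^m$ is
\[
\BA^\gamma=\Big\{A\in\MM:\inf_{\pp\in\Z^m,\ \qq\in\Z^n\setminus\{0\}}|\qq|^{n/m}\,|A\qq+\pp+\gamma|>0\Big\},
\]
and $\BA=\BA^0$. These sets are winning for Schmidt's game \cite{Schmidt,ET}, so $\BA^\gamma\cap\BA$ has full dimension. The winning property says nothing about the part of $\BA^\gamma$ outside $\BA$.

Several results about that part are known when $\gamma\notin\Z^m$. For $m=n=1$, Hatefi and Simmons \cite{HS} proved that $\dim_H(\BA^\gamma\setminus\BA)=1$, and suggested that parametric geometry of numbers might be needed in higher dimensions. Hussain and Simmons \cite{HuS} showed, again for $m=n=1$, that the $\tau$-approximable numbers in $\BA^\gamma$ have dimension $2/(1+\tau)$ for $\tau\geq1$. They asked for versions with several shifts and with systems of linear forms. For $d\ge3$, Mirzadeh \cite{Mir} proved that the matrices for which $|\qq|^{n/m}\dist(A\qq+\gamma,\Z^m)\to\infty$, all of which are singular, have the same dimension as the whole singular set. This confirmed a conjecture of T.~Kim.

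In each case, a set defined by a homogeneous condition loses no dimension when it is intersected with $\BA^\gamma$. We show that this is a general law. Let
\[
g_t=\begin{pmatrix}e^{t/m}I_m&0\\0&e^{-t/n}I_n\end{pmatrix},\qquad
u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix},\qquad
\hh_A(t)=\big(\log\lambda_i(g_tu_A\Z^d)\big)_{i=1}^d,
\]
where $\lambda_1\le\dots\le\lambda_d$ are the successive minima. A \textit{homogeneous class} is a set $S=\{A:\hh_A\in\mathcal S\}$, where $\mathcal S$ is a Borel collection of continuous maps $[0,\infty)\to\R^d$ that is closed under bounded perturbations. Examples are $\BA$, the singular matrices, the very well approximable matrices, and the level sets of the ordinary and uniform exponents. Complements and countable intersections of homogeneous classes are again homogeneous classes. Below, $\dim$ may be read throughout as Hausdorff dimension $\dim_H$, or throughout as packing dimension $\dim_P$.

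\begin{theorem}\label{thm:one}
For every $\gamma\in\R^m\setminus\Z^m$ and every homogeneous class $S$,
\[
\dim(S\cap\BA^\gamma)=\dim S.
\]
\end{theorem}

The theorem of \cite{HS} is the case $m=n=1$, $S=\R\setminus\BA$.

Now let $\Gamma\subset\R^m\setminus\Z^m$ be finite and nonempty, and put $\BA^\Gamma=\bigcap_{\gamma\in\Gamma}\BA^\gamma$. Let $k=k(\Gamma)$ be the least number of vectors $y_1,\dots,y_k\in\Z^m$ such that each $\gamma\in\Gamma$ satisfies $y_i\cdot\gamma\notin\Z$ for some $i$. Then $1\le k\le m$. Every such value occurs, as one sees from the nonzero elements of $\{0,\frac12\}^k\times\{0\}^{m-k}$. Define the homogeneous class
\[
\mathcal N_k=\Big\{A\in\MM:\inf_{t\ge0}\lambda_{d-k+1}(g_tu_A\Z^d)>0\Big\}.
\]

\begin{theorem}\label{thm:finite}
Let $k=k(\Gamma)$. Then $\BA^\Gamma\subset\mathcal N_k$, and for every homogeneous class $S$ and every nonempty open set $U\subset\MM$,
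\[
\dim(S\cap\BA^\Gamma\cap U)=\dim(S\cap\mathcal N_k).
\]
\end{theorem}

A single shift has $k=1$, and $\mathcal N_1=\MM$ by Minkowski's second theorem. So Theorem~\ref{thm:finite} contains Theorem~\ref{thm:one}.

For a non-increasing function $\psi:[1,\infty)\to(0,\infty)$, let $W(\psi)$ be the set of $A$ such that $\dist(A\qq,\Z^m)<\psi(|\qq|)$ for infinitely many $\qq\in\Z^n\setminus\{0\}$. For this set the obstruction costs nothing.

\begin{corollary}\label{cor:JB}
For every finite $\Gamma\subset\R^m\setminus\Z^m$ we have $\dim_H(\BA^\Gamma\setminus\BA)=mn$. If $\tau=\liminf_{Q\to\infty}\frac{-\log\psi(Q)}{\log Q}$ lies in $[n/m,\infty)$, then
\[
\dim_H\big(W(\psi)\cap\BA^\Gamma\big)=m(n-1)+\frac{m+n}{1+\tau}.
\]
\end{corollary}

\begin{remark}
Theorem~\ref{thm:one} does not extend to countable families, even if every finite subfamily has $k=1$; see Remark~\ref{rem:countable}. We do not decide whether Corollary~\ref{cor:JB} holds for countable families, and we do not treat weighted approximation.
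\end{remark}

Section~\ref{sec:dyn} reduces Theorem~\ref{thm:finite} to a stronger statement about grids. Section~\ref{sec:templates} recalls the variational principle of Das, Fishman, Simmons and Urba\'nski \cite{DFSU} and prepares the templates that we need. We use only the upper bound in that principle. Section~\ref{sec:proof} proves a matching lower bound under the inhomogeneous constraints.

\section{Dynamical form of Theorem \ref{thm:finite}}\label{sec:dyn}

We write $X\lesssim Y$ if $X\le CY$ for a constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The operator norm is $\|\cdot\|$. With $\kappa=1/m+1/n$ we have $g_tu_Bg_{-t}=u_{e^{\kappa t}B}$.

Fix $\Gamma$ and $k=k(\Gamma)$. Put $\widetilde\gamma=(\gamma,0)\in\R^d$ and
\[
\Delta_A(t)=\min_{\gamma\in\Gamma}\ \dist\big(0,\ g_tu_A(\Z^d+\widetilde\gamma)\big).
\]
The Dani correspondence \cite{Dani} and its inhomogeneous version (see \cite{ET}) state that
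\begin{equation}\label{eq:dani}
A\in\BA\iff\hh_A\text{ is bounded},\qquad A\in\BA^\Gamma\iff\inf_{t\ge0}\Delta_A(t)>0.
\end{equation}
The lattice limits how far all the grids can be from the origin.

\begin{lemma}\label{lem:upper}
For all $A$ and $t$ we have $\Delta_A(t)\le d\,\lambda_{d-k+1}(g_tu_A\Z^d)$.
\end{lemma}

\begin{proof}
Let $V$ be spanned by independent integer vectors that realise the first $d-k+1$ minima. The integer linear forms vanishing on $V$ form a group with $k-1$ generators. By the minimality of $k$, there is $\gamma\in\Gamma$ such that all of them are integral at $\widetilde\gamma$. Thus $\Z^d+\widetilde\gamma$ meets $V$. Reducing a point of this intersection modulo the chosen vectors gives the bound.
\end{proof}

Consider the matrices for which this bound is attained at all times, up to a constant:
\[
\Far^\Gamma=\Big\{A\in\MM:\inf_{t\ge0}\frac{\Delta_A(t)}{\lambda_{d-k+1}(g_tu_A\Z^d)}>0\Big\}.
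\]

\begin{theorem}\label{thm:far}
For every homogeneous class $S$ and every nonempty open $U\subset\MM$,
\[
\dim(S\cap\Far^\Gamma\cap U)=\dim S.
\]
\end{theorem}

By \eqref{eq:dani} and Lemma~\ref{lem:upper} we have $\mathcal N_k\cap\Far^\Gamma\subset\BA^\Gamma\subset\mathcal N_k$. So Theorem~\ref{thm:finite} follows by applying Theorem~\ref{thm:far} to $S\cap\mathcal N_k$.

\begin{remark}
The same reasoning gives, for every homogeneous class $S$,
\[
\dim\{A\in S:\Delta_A(t)\to\infty\}=\dim\{A\in S:\lambda_{d-k+1}(g_tu_A\Z^d)\to\infty\}.
\]
For $k=1$, with $S$ either $\MM$ or the class of matrices that are not very well approximable, this is due to Mirzadeh \cite[Theorems 1.1 and 1.3]{Mir}. He expresses the condition $k=1$ by saying that $\Gamma$ has a common obstruction. He also settles the case $k=2$ for $(m,n)=(2,1)$.
\end{remark}

\section{Separated templates}\label{sec:templates}

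\subsection{Review of the variational principle}

Following \cite{DFSU}, a \textit{template} is a continuous piecewise linear map $\ff:[0,\infty)\to\R^d$ with the following properties, where $F_j=f_1+\dots+f_j$, $F_0=0$ and $f_{d+1}=+\infty$.
\begin{itemize}
\item We have $f_1\le\dots\le f_d$, and $-1/n\le f_i'\le1/m$ for all $i$.
\item On any interval where $f_j<f_{j+1}$, the function $F_j$ is convex. Its slopes there have the form $a/m-b/n$ with integers $0\le a\le m$, $0\le b\le n$, $a+b=j$.
\end{itemize}
In particular $F_d$ is constant.

A \textit{type} $\sigma$ consists of a set $J$ with $\{0,d\}\subset J\subset\{0,\dots,d\}$ and two nondecreasing integer sequences $(a_j)_{j\in J}$, $(b_j)_{j\in J}$ with $a_j+b_j=j$, $a_0=0$ and $a_d=m$. Its \textit{blocks} are the intervals $(p,q]$ between consecutive elements of $J$. A block is \textit{mixed} if $a_p<a_q$ and $b_p<b_q$, and \textit{pure} otherwise. Put
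\[
\delta(\sigma)=\sum_{(p,q]}a_q(b_q-b_p).
\]
Outside a discrete set of times, a template has a type. It is given by $J=\{0\}\cup\{j:f_j<f_{j+1}\}$ and $F_j'=a_j/m-b_j/n$. Let $\delta(\ff,t)$ be the value of $\delta$ on this type. (In \cite{DFSU} this number is defined by counting pairs of indices. Grouping the pairs by their second member gives our formula.) Let $\underline\delta(\ff)$ and $\overline\delta(\ff)$ be the lower and upper limits of $\frac1t\int_0^t\delta(\ff,s)\,ds$ as $t\to\infty$.

\begin{theorem}[\cite{DFSU}; see also {\cite[Theorems 2.2 and 2.3]{DFSU0}}]\label{thm:vp}
If $S=\{A:\hh_A\in\mathcal S\}$ is a nonempty homogeneous class, then $\dim_HS=\sup\underline\delta(\ff)$ and $\dim_PS=\sup\overline\delta(\ff)$, where the suprema are over the templates $\ff\in\mathcal S$.
\end{theorem}

Theorem~\ref{thm:far} therefore follows from the next proposition, which is proved in Section~\ref{sec:proof}.

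\begin{prop}\label{prop:main}
Let $\ff$ be a template and let $U\subset\MM$ be open and nonempty. The set of $A\in\Far^\Gamma\cap U$ such that $\hh_A-\ff$ is bounded is nonempty. It has Hausdorff dimension at least $\underline\delta(\ff)$ and packing dimension at least $\overline\delta(\ff)$.
\end{prop}

\begin{proof}[Proof of Corollary \ref{cor:JB}]
The stated value is $\dim_HW(\psi)$ by \cite{Dodson}, so we only need the lower bound. Fix $0<\epsilon<1$. Choose a very rapidly increasing sequence $Q_i$ with $\psi(Q_i)\ge Q_i^{-\tau-\epsilon}$, and put
\[
s_i=(1-\epsilon)n\log Q_i,\qquad s_i'=\kappa^{-1}(1+\tau+\epsilon)\log Q_i>s_i.
\]
Let $f_1$ fall from $0$ with slope $-1/n$ on $[s_i,s_i']$, then rise with slope $1/m$ until it reaches $0$, and vanish at all other times. Setting $f_2=\dots=f_d=-f_1/(d-1)$ gives a template. We have $\delta(\ff,t)=m(n-1)$ while $f_1$ falls, and $\delta(\ff,t)=mn$ otherwise. Hence
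\[
\underline\delta(\ff)=m(n-1)+m\frac{s_i}{s_i'}=m(n-1)+\frac{(1-\epsilon)d}{1+\tau+\epsilon}.
\]
Let $A\in\Far^\Gamma$ with $\hh_A-\ff$ bounded. Since $d-k+1\ge2$ and $f_2\ge0$, while $f_1$ is unbounded, \eqref{eq:dani} gives $A\in\BA^\Gamma\setminus\BA$. A shortest vector at time $s_i'$ gives a nonzero integer pair $(\pp_i,\qq_i)$ with
\[
|\qq_i|\lesssim Q_i^{1-\epsilon},\qquad|A\qq_i+\pp_i|\lesssim Q_i^{-\tau-2\epsilon}.
\]
For large $i$ it follows that $\qq_i\ne0$ and $|A\qq_i+\pp_i|<\psi(Q_i)\le\psi(|\qq_i|)$. Thus $A\in W(\psi)$. (If one vector $\qq$ occurs infinitely often, then $A\qq\in\Z^m$, and we use its multiples.) Now apply Proposition~\ref{prop:main} and let $\epsilon\to0$. The choice $\psi(Q)=Q^{-n/m}$ gives the first assertion.
\end{proof}

\begin{remark}\label{rem:countable}
Let $m\ge2$. For each $y\in\Z^m$ choose $\gamma_y\notin\Q^m$ orthogonal to $y$. Every finite set of these shifts has $k=1$, because finitely many subgroups of infinite index cannot cover $\Z^m$. Let $S$ be the class defined by $\lambda_{d-1}(g_tu_A\Z^d)\to0$. The template with $f_d=t/m$ and $f_1=\dots=f_{d-1}=-f_d/(d-1)$ shows that $\dim S\ge(m-1)n$. For $A\in S$ we eventually have $\lambda_{d-1}<\lambda_d$. The rational hyperplane realising the first $d-1$ minima is then locally constant in $t$, and so eventually constant. It contains some $\widetilde\gamma_y$, and the proof of Lemma~\ref{lem:upper} shows that $A\notin\BA^{\gamma_y}$. Hence $S\cap\bigcap_y\BA^{\gamma_y}=\emptyset$.
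\end{remark}

\subsection{Separating the changes of type}

Write $\sigma\preceq\sigma'$ if $J'\subset J$ and $a_j'\ge a_j$ for all $j\in J'$. Then
\begin{equation}\label{eq:mono}
\sigma\preceq\sigma'\ \Longrightarrow\ \delta(\sigma)\le\delta(\sigma').
\end{equation}
Indeed, $\delta(\sigma)=\sum_{i=1}^na_{q(i)}$ with $q(i)=\min\{j\in J:b_j\ge i\}$. We have $q'(i)\ge q(i)$, and so $a'_{q'(i)}\ge a_{q'(i)}\ge a_{q(i)}$.

We single out three changes of type. In a \textit{transfer}, $J$ stays fixed and no $a_j$ decreases. In a \textit{merge}, one index is removed from $J$ and the other $a_j$ stay fixed. A \textit{split} is the reverse of a merge. For $p<j<q$ and a sequence $X=(X_0,\dots,X_d)$ put
\[
\ell_{pjq}(X)=(q-j)X_p+(j-p)X_q-(q-p)X_j .
\]
Reductions like the following one, including the use of a shift by a multiple of $j(d-j)$, occur in \cite{DFSU,Solan}. We prove the version that we need.

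\begin{lemma}\label{lem:sep}
For every template $\ff$ and every $L>0$ there is a template $\widetilde\ff$ such that:
\begin{enumerate}
\item[(a)] $\widetilde\ff-\ff$ is bounded, and $\delta(\widetilde\ff,t)\ge\delta(\ff,t)$ for almost all $t$;
\item[(b)] $\widetilde\ff=0$ on $[0,L]$, and its changes of type occur at least $L$ apart;
\item[(c)] each change of type is a transfer, a merge or a split.
\end{enumerate}
\end{lemma}

\begin{proof}
After subtracting a constant we may assume $F_d=0$. The rescaling $\ff\mapsto D^{-1}\ff(D\,\cdot)$ preserves templates and types. So it suffices to assume $\max_i|f_i(0)|\le1$ and to obtain (b) for some $L>0$ depending only on $m$ and $n$.

\textit{Rounding.} Fix $c=(c_0,\dots,c_d)$ with $c_0=c_d=0$ and with $1,c_1,\dots,c_{d-1}$ linearly independent over $\Q$. For $0<j<d$, let $\mathcal I_j$ be the union of the intervals $[l,l+1]$, $l\in\Z_{\ge0}$, on which $f_j<f_{j+1}$. On each component of $\mathcal I_j$ define a continuous function $P_j$ as follows. Its initial value lies in $c_j+\Z$ and is within $1$ of $F_j+10j(d-j)$. Its slope on $[l,l+1]$ is the left derivative of $F_j$ at $l+1$. Outside $\mathcal I_j$ put $P_j=F_j+10j(d-j)$, and put $P_0=P_d=0$. On a component of $\mathcal I_j$, the derivative $F_j'$ is nondecreasing with values in $[-1,1]$. A telescoping sum therefore gives
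\begin{equation}\label{eq:P}
|P_j-F_j-10j(d-j)|\le3 .
\end{equation}
Let $j\mapsto G_j(t)$ be the greatest convex minorant of $j\mapsto P_j(t)$, and put $\widetilde f_j=G_j-G_{j-1}$. Since $j\mapsto F_j(t)$ is convex, \eqref{eq:P} shows that $\widetilde\ff-\ff$ is bounded.

Call $0<j<d$ a \textit{vertex} at time $t$ if $\widetilde f_j(t)<\widetilde f_{j+1}(t)$. At a vertex we have $G_j=P_j$ and
\[
0<P_{j-1}-2P_j+P_{j+1}\le f_{j+1}-f_j-8 .
\]
The gaps $f_{j+1}-f_j$ are $2$-Lipschitz. Thus there are no vertices for $t\le1$, and $\widetilde\ff=0$ there. Also, for $t$ near any given $t_*$, all vertices belong to
\[
J_*=\{0,d\}\cup\{0<j<d:f_{j+1}(t_*)-f_j(t_*)\ge7\}.
\]
For $j\in J_*\setminus\{0,d\}$, all times within $1$ of $t_*$ belong to $\mathcal I_j$. So near $t_*$, the function $G$ is the convex minorant of the continuous functions $(P_j)_{j\in J_*}$, and is continuous. Moreover, $j\in J_*\setminus\{0,d\}$ is a vertex exactly when $\ell_{pjq}(P(t))>0$ for all $p<j<q$ in $J_*$.

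\textit{The times of change.} On a unit interval in $\mathcal I_j$ we have $P_j(t)=c_j+(r+r't)/mn$ with $r,r'\in\Z$ and $|r'|\le mn$. For each $\ell=\ell_{pjq}$, the number $\ell(c)$ is irrational. So if $p,j,q\in J_*$, then near $t_*$ the function $\ell(P(t))$ can vanish only on
\[
\mathcal E_\ell=\bigcup_{r'\in\Z,\ 0<|r'|\le2dmn}\frac{mn\,\ell(c)+\Z}{r'} .
\]
These sets are disjoint from $\Z$. They are also disjoint from one another. Indeed, a common point of $\mathcal E_\ell$ and $\mathcal E_{\ell'}$ makes a form $\ell/r'-\ell'/r''$ rational at $c$, so its coefficients in positions $1,\dots,d-1$ vanish. This form also annihilates affine sequences, so it is zero, and the two triples coincide.

The set $\Z\cup\bigcup_\ell\mathcal E_\ell$ is finite modulo $1$, so it is $L$-separated for some $L=L(m,n)\in(0,1]$. Outside this set, the vertices and the slopes of $G$ at the vertices are locally constant. At an integer, the vertices do not change and their slopes do not decrease. At a point of $\mathcal E_{\ell_{pjq}}$, the slopes of the functions $P_i$, $i\in J_*$, do not change, and only $j$ can become or cease to be a vertex. This proves (b) and (c).

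\textit{The types.} At a time $t\in(l,l+1)$, the vertices and their slopes are obtained by deleting indices from the type of $\ff$ just before $l+1$. They therefore form a type, which gives $-1/n\le\widetilde f_i'\le1/m$. While $j$ is a vertex, $G_j=P_j$ is convex. So $\widetilde\ff$ is a template. By the convexity of $F_j$ on $[l,l+1]$ for each vertex $j$, the type of $\ff$ at $t$ is $\preceq$ that of $\widetilde\ff$. Now \eqref{eq:mono} completes the proof of (a).
\end{proof}

We record one consequence. Suppose that a merge or split of a template at time $t_*$ removes or inserts $j$, with neighbours $p<j<q$. Then $\ell_{pjq}(F(t))$ vanishes at $t_*$ and is positive on the side where $j\in J$. Its slope on that side is thus a nonzero element of $\frac1{mn}\Z$. If $(p,q]$ were pure, then $a_p,a_j,a_q$ would depend affinely on the index, and this slope would vanish. Hence
\begin{equation}\label{eq:mixed}
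\text{the block $(p,q]$ created by a merge, or divided by a split, is mixed.}
\end{equation}

\section{Proof of the main result}\label{sec:proof}

\subsection{The idea}

We construct $A$ by successive corrections. As in \cite{DFSU}, we carry along a flag of rational subspaces whose covolumes follow the functions $F_j$. To keep a grid away from the origin, it is enough to have a short dual vector whose values on the grid are far from $\Z$. This is the classical transference argument, which also underlies \cite{HS,HuS,Mir}. For rational shifts we obtain such vectors by fixing the flag modulo a common denominator. For irrational shifts we keep one suitable vector in the dual of the top quotient of the flag.

As in \cite{HS}, there are two kinds of move. The \textit{default step} flows for a long time. For at least half of the available corrections, it returns every mixed quotient, together with its arithmetic data, to a fixed compact set. The \textit{auxiliary step} inserts a new subspace when the template splits. Each step makes a bounded error, and we must show that these errors do not accumulate.

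From now on, constants may depend on $m,n,\Gamma$ and $U$. Unless stated otherwise, they do not depend on the template, the stage of the construction, or the length of the steps.

\subsection{The construction}

\subsubsection{Arithmetic preliminaries}

We use two standard facts about a unimodular lattice $\Lambda$. If $\lambda_1(\Lambda)\gtrsim1$, then $\Lambda$ has a basis which, together with its dual basis, consists of vectors of length $\asymp1$. A primitive sublattice of $\Lambda$ has the same covolume as its annihilator in $\Lambda^*$.

Let $\T=\R/\Z$. On any power of $\T$, let $\tn{\cdot}$ be the largest distance of a coordinate from $0$.

\begin{lemma}\label{lem:multiple}
For integers $s\ge0$ and $N\ge1$ there is $\epsilon(s,N)>0$ such that, for all nonzero $\xi_1,\dots,\xi_s\in\T$, some $l\equiv1\pmod N$ satisfies $\tn{l\xi_i}>\epsilon(s,N)$ for all $i$.
\end{lemma}

\begin{proof}
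We use induction on $s$, the case $s=0$ being trivial. Suppose that some $\xi_i$ has order $M\le8sN$. Apply the induction hypothesis to the other elements, with modulus $NM$. The resulting $l$ also satisfies $\tn{l\xi_i}=\tn{\xi_i}\ge1/M$.

Otherwise, as $l$ runs through $1+N\Z$, each $l\xi_i$ is equidistributed in a coset of a closed subgroup with more than $8s$ elements. The inequality $\tn{l\xi_i}\le1/(8s)$ then holds with density at most $3/(8s)$. So some $l$ violates all $s$ of these inequalities.
\end{proof}

Let $\LL\cong\Z^d$ be the group of integer linear forms on $\R^d$. For a rational subspace $V$, let $V^\circ\subset\LL$ be its annihilator. Let $N\ge2$ be a common denominator for $\Gamma\cap\Q^m$, and put $\Gamma'=\Gamma\setminus\Q^m$. Choose a basis $w^1,\dots,w^d$ of $\LL$ such that the group generated by $w^1,\dots,w^k$ contains the forms $(y_i,0)$ from the definition of $k$. Then
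\begin{equation}\label{eq:basis}
\text{for each $\gamma\in\Gamma$ there is $i\le k$ with }w^i(\widetilde\gamma)\notin\Z .
\end{equation}
Fix $0<\epsilon_0<1/N$ with $2\epsilon_0\le\epsilon(|\Gamma'|,N)$.

\begin{definition}
A rational subspace $V$ of dimension $j$ is \textbf{admissible} if, for each $i\le d-j$, the group $V^\circ$ contains a form congruent to $w^i$ modulo $N$. A form $w\in\LL$ is \textbf{good} if $w\equiv w^1\pmod N$ and $\tn{w(\widetilde\gamma)}\ge\epsilon_0$ for all $\gamma\in\Gamma'$.
\end{definition}

Good forms exist. Indeed, the subgroups $\{w:w(\widetilde\gamma)\in\Z\}$, $\gamma\in\Gamma'$, have infinite index, so they do not cover $w^1+N\LL$. By Lemma~\ref{lem:multiple}, any form left uncovered has a good multiple.

Put $K=|\Gamma'|+d$, and define a homomorphism $\chi:\LL\to\T^K$ by
\[
\chi(w)=\big((w(\widetilde\gamma))_{\gamma\in\Gamma'},\ w/N\big).
\]
For fixed $l$, the conclusion of Lemma~\ref{lem:multiple} is an open condition. So finitely many values of $l$ suffice on the compact set where all $\tn{\xi_i}\ge\epsilon_0$. Consequently, every good $w$ has a multiple $\widehat w=lw$ with $|l|\lesssim1$ such that
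\begin{equation}\label{eq:hat}
\text{every $w'\in\LL$ with $\tn{\chi(w'-\widehat w)}\le\epsilon_0$ is good.}
\end{equation}
The next lemma is a form of Kronecker's theorem, proved by the classical Fej\'er kernel argument.

\begin{lemma}\label{lem:kron}
There is a finite set $\Omega\subset\Z^K$ such that for every $\eta>0$ there is $R$ with the following property. Let $w_0,z_1,\dots,z_r\in\LL$. Suppose that $\max_i\tn{\omega\cdot\chi(z_i)}\ge\eta$ for each $\omega\in\Omega$ with $\tn{\omega\cdot\chi(w_0)}>1/4$. Then some $w=\sum l_iz_i$, with integers $|l_i|\le R$, satisfies $\tn{\chi(w-w_0)}\le\epsilon_0$.
\end{lemma}

\begin{proof}
Consider the trigonometric polynomial
\[
\phi(\xi)=\prod_{i=1}^K\cos^{2M}(\pi\xi_i)-\cos^{2M}(\pi\epsilon_0)=\sum_{\omega\in\Omega}c_\omega e^{2\pi\mathrm i\,\omega\cdot\xi}.
\]
It is negative when $\tn{\xi}>\epsilon_0$. The product has nonnegative Fourier coefficients and mean at least $(2M+1)^{-K}$. So we can fix $M$ such that $c_0>0$ and all $c_\omega\ge0$.

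Choose the $l_i$ independently, each as the difference of two independent uniform elements of $\{1,\dots,R\}$. For $\xi\in\T$, the expectation of $e^{2\pi\mathrm i\,l_i\xi}$ lies in $[0,1]$ and is at most $(2R\tn{\xi})^{-2}$. Expand the expectation of $\phi(\chi(w-w_0))$. The terms with $\tn{\omega\cdot\chi(w_0)}\le1/4$ have nonnegative real part. Hence the expectation is at least $c_0-(2R\eta)^{-2}\sum c_\omega$, which is positive for large $R$.
\end{proof}

We also need a standard first moment estimate. What matters is that $\eta$ does not depend on $c$.

\begin{lemma}\label{lem:moment}
Let $\alpha,\beta\ge1$ be integers and let $\rho,\epsilon>0$. Let $B$ be uniformly distributed in $[-\rho,\rho]^{\alpha\times\beta}$, and put $\widehat g_s=\mathrm{diag}(e^{s/\alpha}I_\alpha,e^{-s/\beta}I_\beta)$. There is $\eta>0$ such that the following holds for every $c>0$ and all $s\ge s_0(c)$. If $Y$ is a translate of a unimodular lattice in $\R^{\alpha+\beta}$ with $\lambda_1\ge c$, then with probability at least $1-\epsilon$,
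\[
|\widehat g_su_B\xi|\ge\eta\quad\text{for all $\xi\in Y$ with }|\xi|\ge c .
\]
\end{lemma}

\begin{proof}
In this proof, implied constants depend on $\alpha,\beta,\rho$. Suppose that $\xi=(\xi_+,\xi_-)$ violates the conclusion. Then
\[
|\xi_++B\xi_-|<\eta e^{-s/\alpha},\qquad|\xi_-|<\eta e^{s/\beta}.
\]
For large $s$ the first bound is below $c/2\le|\xi|/2$, and so $|\xi|\lesssim|\xi_-|$. In each row of $B$, condition on all entries except the one that multiplies the largest coordinate of $\xi_-$. This shows that a given $\xi$ violates the conclusion with probability $\lesssim\eta^\alpha e^{-s}|\xi|^{-\alpha}$.

For $R\ge R_0(c)$, the ball of radius $R$ contains $\lesssim R^{\alpha+\beta}$ points of $Y$. Summing dyadically over $c\le|\xi|\lesssim\eta e^{s/\beta}$, we bound the total probability by $O(\eta^{\alpha+\beta})+O_c(e^{-s})$. Choose $\eta$ small, and then $s$ large.
\end{proof}

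\subsubsection{Flags and states}

Let $L_+=\R^m\times\{0\}$ and $L_-=\{0\}\times\R^n$. For an $n\times m$ matrix $C$ put $v_C=\left(\begin{smallmatrix}I&0\\C&I\end{smallmatrix}\right)$. A subspace $E$ is \textit{straight} if $E=E^+\oplus E^-$ with $E^\pm\subset L_\pm$. A flag $(E_j)_{j\in J}$ is \textit{straight of type $\sigma$} if its members are straight, with $\dim E_j^+=a_j$ and $\dim E_j^-=b_j$. Its image under a matrix $h$ with $\|h-I\|\le\theta$ is called \textit{$\theta$-straight of type $\sigma$}.

By compactness we can fix $0<\zeta<1/20$ with the following property. Let $E$ be straight, with $\dim E^+=a$ and $\dim E^-=b$. Let $\|h-I\|\le10\zeta$, and let $v$ be a multivector representing $hE$. Then
\begin{equation}\label{eq:half}
|\pi_{a,b}v|\ge|v|/2,
\end{equation}
where $\pi_{a,b}$ is the orthogonal projection onto $\bigwedge^aL_+\otimes\bigwedge^bL_-$.

\begin{lemma}\label{lem:transfer}
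There are constants $\theta\in(0,\zeta]$ and $C_0$ with the following property. Let $\sigma\preceq\sigma'$ have the same index set, and let $W$ be a $\theta$-straight flag of type $\sigma$. Then $u_{B_0}W=v_CE'$ for some straight flag $E'$ of type $\sigma'$ and some matrices with $\|B_0\|\le\zeta$ and $\|C\|\le C_0$.
\end{lemma}

\begin{proof}
First let $W=E$ be straight. Choose a basis $\xi_1,\dots,\xi_n$ of $L_-$ with $\xi_i\in E_j$ for $i\le b_j$. From a basis of $\R^d$ adapted to $E$, select $b_q'-b_p'$ vectors in each block $(p,q]$, and list them in order as $\xi_1',\dots,\xi_n'$. Since $b_j'\le b_j$, the vectors $\xi_i+s\xi_i'$ with $i\le b_j'$ lie in $E_j$. Those with $i>b_j'$ are independent modulo $E_j$ for all but finitely many $s$, because the corresponding $\xi_i'$ are.

For a suitable small $s$, these $n$ vectors therefore span a space $u_{-B}L_-$ with $\|B\|<\zeta$ and
\[
\dim(u_BE_j\cap L_-)=b_j'\qquad(j\in J).
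\]
Let $E_j'^-=u_BE_j\cap L_-$, and let $E_j'^+$ be the projection of $u_BE_j$ to $L_+$. These define a straight flag $E'$ of type $\sigma'$. Take a basis of $L_+$ adapted to $(E_j'^+)$, and lift each basis vector to the smallest possible $u_BE_j$. The lifts define $C:L_+\to L_-$ with $u_BE=v_CE'$.

If $h$ is close to $I$, block Gaussian elimination gives $hu_{-B}v_C=u_{-B_0}v_{C'}z$, where $z$ is block diagonal and $(B_0,C')$ is close to $(B,C)$. Thus $u_{B_0}hE=v_{C'}(zE')$, and $zE'$ is straight of type $\sigma'$. The constants are uniform, since there are finitely many types and $O(m)\times O(n)$ acts transitively on the straight flags of each type.
\end{proof}

\begin{definition}
A \textbf{state} of type $\sigma$ is a triple $(A,t,V)$, where $V=(V_j)_{j\in J}$ is a flag of admissible subspaces such that $xV$ is $\theta$-straight of type $\sigma$, with $x=g_tu_A$.

Let $D_j$ be the logarithm of the covolume of $x(V_j\cap\Z^d)$. For a block $(p,q]$ put $\mu_{pq}=\exp\frac{D_q-D_p}{q-p}$. The \textbf{block lattice} is the image of $V_q\cap\Z^d$ in $V_q/V_p$. It is unimodular for the \textbf{block norm}
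\[
z\mapsto\mu_{pq}^{-1}\,\dist(xz,xV_p).
\]
Its dual is $V_p^\circ/V_q^\circ$. The block is \textbf{$H$-round} if its lattice has $\lambda_1\ge1/H$ and, in case $q=d$, the dual lattice $V_p^\circ$ contains a good form of dual norm at most $H$.
\end{definition}

The numbers $D_j$ and the block norms make sense for any $x\in\mathrm{GL}_d(\R)$. Multiplying $x$ on the left by a bounded matrix with bounded inverse changes each $D_j$ by $O(1)$ and each block norm by a bounded factor. The next lemma is what prevents errors from accumulating.

\begin{lemma}\label{lem:drift}
Let $(A,t,V)$ and $(A',t',V')$ be states with $t'\ge t$ and $\|A'-A\|\le4\zeta e^{-\kappa t}$.
\begin{enumerate}
\item[(a)] If $V_j=V_j'$ and $a_j=a_j'$, then $D_j'-D_j=(a_j/m-b_j/n)(t'-t)+O(1)$.
\item[(b)] If $(p,q]$ is a pure block of both states and the hypothesis of (a) holds for $p$ and $q$, then the two block norms agree up to a bounded factor.
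\end{enumerate}
\end{lemma}

\begin{proof}
We have $x'=g_{t'-t}u_Bx$ with $\|B\|\le4\zeta$. Let $v$ represent $V_j$. Inequality \eqref{eq:half}, with $(a,b)=(a_j,b_j)$, applies to both $u_Bxv$ and $x'v$. Their projections differ by the factor $\exp((a_j/m-b_j/n)(t'-t))$. Since $|u_Bxv|\asymp|xv|$, this proves (a).

In a pure block of a straight flag, every subspace between $E_p$ and $E_q$ contains $E_q^+$ or $E_q^-$. It is therefore straight, and its dimension determines its pair $(a,b)$. So the argument for (a) applies to $V_p+\R z$ for every $z\in V_q\setminus V_p$, with a pair $(a,b)$ that does not depend on $z$. If $v$ represents $V_p$, then $\dist(xz,xV_p)=|x(v\wedge z)|/|xv|$. Hence the two quotient norms are proportional up to a bounded factor. Normalising the covolumes gives (b).
\end{proof}

\subsubsection{The Default Step}

\begin{lemma}\label{lem:default}
There is a constant $H_0$ such that for every $H\geq1$ there is $s(H)\ge\kappa^{-1}\log2$ with the following property. Let $(A,t,V)$ be a state of type $\sigma$ whose blocks are $H$-round. Let $\sigma'\succeq\sigma$ have the same index set, and let $t'=t+s$ with $s\ge s(H)$. Then there is an $e^{-\kappa t'}$-separated set of $\gtrsim e^{\kappa s\delta(\sigma')}$ matrices $A'$, each satisfying the following conditions with $x'=g_{t'}u_{A'}$.
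\begin{enumerate}
\item[(I)] We have $\|A'-A\|\le2\zeta e^{-\kappa t}$, and $x'V$ is $\theta/3$-straight of type $\sigma'$.
\item[(II)] Each $D_j$ changes by $(a_j'/m-b_j'/n)s+O(1)$. The norm of each pure block of $\sigma'$ changes by a bounded factor.
\item[(III)] Each mixed block of $\sigma'$ is $H_0$-round for $x'$.
\end{enumerate}
The implied constants do not depend on $H$ or $s$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:transfer} gives $y=v_{-C}u_{B_0}x$ such that $E=yV$ is straight of type $\sigma'$. Take orthonormal bases of $L_\pm$ adapted to $(E_j^\pm)$. In these bases, the matrices $B$ with $BE_j^-\subset E_j^+$ for all $j$ form a coordinate subspace of dimension $\delta(\sigma')$. Let $\mathcal Q$ be the cube in this subspace with entries in $[-\rho,\rho]$. For $B\in\mathcal Q$ put
\[
\Phi(B)=B(I-CB)^{-1},\qquad A'=A+e^{-\kappa t}\big(B_0+\Phi(B)\big).
\]
We fix $\rho$, in terms of $d,\zeta,\theta,C_0$ only, so small that on $\mathcal Q$
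\[
\|\Phi(B)\|\le\zeta,\qquad\|\Phi(B)C\|,\|CB\|\le\theta/6,\qquad\|\Phi(B)-\Phi(B')\|\ge\tfrac12\|B-B'\| .
\]

\textit{Conditions (I) and (II).} We have $x'=g_su_{\Phi(B)}v_Cy$. Multiplying out gives
\begin{equation}\label{eq:model}
x'=h\,g_su_By,\qquad h=\begin{pmatrix}I+\Phi(B)C&0\\e^{-\kappa s}C&I-CB\end{pmatrix}.
\end{equation}
For large $s$ we have $\|h-I\|\le\theta/3$. The matrix $g_su_B$ preserves each $E_j$, and has determinant $\exp((a_j'/m-b_j'/n)s)$ on it. It acts as a scalar on $E_q/E_p$ when the block is pure. Since $h$ and $yx^{-1}$ are bounded with bounded inverses, (I) and (II) hold for all $B\in\mathcal Q$.

\textit{Condition (III).} Choose $B$ uniformly in $\mathcal Q$. Let $(p,q]$ be mixed, and put $\alpha=a_q'-a_p'$, $\beta=b_q'-b_p'$ and $r=\alpha+\beta$. Let $\Lambda\subset E_q/E_p=\R^\alpha\oplus\R^\beta$ be the normalised block lattice for $y$. It satisfies $\lambda_1(\Lambda)\gtrsim1/H$. The normalised block lattice for $g_su_By$ is
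\[
\Lambda'=\widehat g_{s'}u_{\overline B}\Lambda,\qquad s'=\kappa s\alpha\beta/r .
\]
Here $\overline B$ is the corresponding submatrix of $B$, which is uniform in $[-\rho,\rho]^{\alpha\times\beta}$.

If $q=d$, take a good $w\in V_p^\circ=\Lambda^*$ of norm $\lesssim H$, and let $\widehat w$ be as in \eqref{eq:hat}. For each $\omega\in\Omega$ with $\tn{\omega\cdot\chi(\widehat w)}>1/4$, consider the following translate of $\Lambda$:
\[
Y_\omega=\{\xi\in\R^r:z(\xi)\equiv\omega\cdot\chi(z)\ (\mathrm{mod}\ 1)\text{ for all }z\in\Lambda^*\}.
\]
Its points satisfy $|\widehat w(\xi)|>1/4$, so they have norm $\gtrsim1/H$.

Apply Lemma~\ref{lem:moment}, with $\epsilon=1/(2d+2|\Omega|)$, to the lattices of all the mixed blocks and to these translates. We obtain $\eta>0$, independent of $H$, such that the following holds for $s\ge s(H)$ with probability at least $1/2$. Each $\Lambda'$ has $\lambda_1\ge\eta$, and each $\widehat g_{s'}u_{\overline B}Y_\omega$ has distance at least $\eta$ from the origin.

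Fix such a $B$. If the top block is mixed, we must still find a short good form for it. Take a basis $\xi_1,\dots,\xi_r$ of $\Lambda'$ with dual basis $z_1,\dots,z_r\in V_p^\circ$, both bounded in terms of $\eta$ for the new norms. Let $\vartheta_i\in[-\frac12,\frac12]$ represent $\omega\cdot\chi(z_i)$. The point $\sum\vartheta_i\xi_i$ belongs to $\widehat g_{s'}u_{\overline B}Y_\omega$, so $\max_i|\vartheta_i|$ is bounded below in terms of $\eta$. By Lemma~\ref{lem:kron} with $w_0=\widehat w$, and by \eqref{eq:hat}, some integer combination of the $z_i$ with bounded coefficients is good. These bounds do not involve $H$. In view of \eqref{eq:model}, this proves (III).

\textit{Counting.} The successful $B$ fill at least half of $\mathcal Q$. A maximal $2e^{-\kappa s}$-separated set of them has $\gtrsim e^{\kappa s\delta(\sigma')}$ elements, and the corresponding $A'$ are $e^{-\kappa t'}$-separated.
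\end{proof}

\subsubsection{The Auxiliary Step}

Dirichlet's theorem is used below to preserve several character values at once, as in the proof of \cite[Theorem 1.3]{Mir}.

\begin{lemma}\label{lem:split}
There is a constant $H_1\geq H_0$ with the following property. Let $(A,t,V)$ be a state such that $xV$ is $\theta/3$-straight of type $\sigma$. Let $\sigma'$ arise from $\sigma$ by a split that inserts $j$ into an $H_0$-round block $(p,q]$. Then a subspace $V_j$ can be added to the flag so that the result is a state of type $\sigma'$, both new blocks are $H_1$-round, and
\begin{equation}\label{eq:birth}
(q-p)D_j=(q-j)D_p+(j-p)D_q+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Write $xV=hE$ with $E$ straight and $\|h-I\|\le\theta/3$. Extend $E$ to a straight flag of type $\sigma'$ by a subspace $E_j$. Put $X=E_q\cap E_p^\perp$. Using $h^{-1}x$, orthogonal projection and a rescaling, identify the block lattice with a unimodular lattice $\Lambda\subset X$. The norm of $X$ is comparable to the block norm, so $\Lambda$ and $\Lambda^*$ have bounded bases. Let $o_1,\dots,o_{q-j}$ be an orthonormal basis of the forms on $X$ that vanish on $E_j\cap X$. Let $\vartheta>0$ be a small constant.

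Let $1\le i\le q-j$. Since $V_p$ is admissible, the forms in $V_p^\circ$ congruent to $w^{d-q+i}$ modulo $N$ project onto a coset of $N\Lambda^*$. This coset has bounded covering radius. Take a point of it close to a large constant multiple of $o_i$. We obtain $w_i\in V_p^\circ$, with $w_i\equiv w^{d-q+i}\pmod N$, whose image in $\Lambda^*$ is bounded and makes an angle less than $\vartheta$ with $o_i$.

If $q=d$, we choose $w_1$ differently. Take a good $w\in\Lambda^*$ of bounded norm, and a bounded nonzero $z\in\Lambda^*$ making an angle less than $\vartheta/2$ with $o_1$. Let $M_0$ be a large constant integer. By Dirichlet's theorem, some positive multiple $M\lesssim1$ of $M_0$ satisfies $\tn{M\chi(z)}\le\epsilon_0$. Put $w_1=\widehat w+Mz$. This form is bounded, and it is good by \eqref{eq:hat}. Since $|z|\gtrsim1$, its angle with $o_1$ is less than $\vartheta$ if $M_0$ is large enough.

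Let $V_j=V_q\cap\bigcap_i\ker w_i$. For small $\vartheta$ this space has dimension $j$, and its image in $X$ is $h_1(E_j\cap X)$ for some $h_1\in\mathrm{GL}(X)$ with $\|h_1-I\|\le\theta/3$. It is admissible, by the admissibility of $V_q$ and the choice of the $w_i$. Extend $h_1$ by the identity on $X^\perp$. Then $x$ maps the enlarged flag to $hh_1E$, and $\|hh_1-I\|\le\theta$. So we have a state of type $\sigma'$.

The annihilator in $\Lambda^*$ of the image of $V_j$ has rank $q-j$ and contains $q-j$ independent bounded vectors. Since $\lambda_1(\Lambda^*)\gtrsim1$, all its minima are $\asymp1$. The same is then true of its dual, which is the quotient of $\Lambda$ belonging to $(j,q]$. The sublattice of $\Lambda$ belonging to $(p,j]$ has the same covolume as this annihilator, and it has $\lambda_1\gtrsim1$. This proves \eqref{eq:birth} and the required bounds on the first minima. If $q=d$, then $w_1$ is a bounded good form for the new top block.
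\end{proof}

\subsubsection{Following the template}

We now prove Proposition~\ref{prop:main}. Choose $A_0$ and $t_0\ge0$ such that $U$ contains the closed ball of radius $e^{-\kappa t_0}$ about $A_0$. Let $T\ge t_0$ be large. We may replace $\ff$ by the template given by Lemma~\ref{lem:sep} with $L=2T$. In particular, $F_d=0$.

Choose times $t_0=T_0<T_1<\cdots$, with $T\le T_{\nu+1}-T_\nu\le2T$, that include all the changes of type. Let $\sigma_\nu$, with index set $J_\nu$, be the type on $(T_\nu,T_{\nu+1})$. Let $F_j^\nu$ be the affine function that agrees with $F_j$ on this interval.

Stage $\nu$ starts with a state $(A_\nu,t_\nu,V^\nu)$ whose type is $\preceq\sigma_\nu$ and has index set $J_\nu$. For $\nu=0$ we take the trivial flag. The \textit{errors} of this state are
\[
\err_j^\nu=D_j-F_j^\nu(t_\nu)\qquad(j\in J_\nu).
\]
The stage has three parts.
\begin{enumerate}
\item Put $t_{\nu+1}=T_{\nu+1}$, unless a split occurs at $T_{\nu+1}$. If a split inserts $j$ into $(p,q]$ at that time, define $t_{\nu+1}$ by
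\begin{equation}\label{eq:time}
\ell_{pjq}\big(F^{\nu+1}(t_{\nu+1})\big)=-(q-j)\err_p^\nu-(j-p)\err_q^\nu .
\end{equation}
The left side is an affine function of $t_{\nu+1}$. It vanishes at $T_{\nu+1}$ and has slope at least $1/mn$.
\item Apply Lemma~\ref{lem:default} with $\sigma'=\sigma_\nu$ and $t'=t_{\nu+1}$. Let $A_{\nu+1}$ be any of the resulting matrices.
\item If a split occurs at $T_{\nu+1}$, apply Lemma~\ref{lem:split}. Its hypotheses hold by \eqref{eq:mixed}, (I) and (III). If a merge occurs, delete the corresponding subspace. Otherwise keep the flag.
\end{enumerate}

\begin{lemma}\label{lem:bounded}
There are constants $C_1$ and $H$, independent of $T$, such that for all large $T$ the construction continues indefinitely. At the start of every stage, all errors are at most $C_1$ in absolute value and all blocks are $H$-round.
\end{lemma}

\begin{proof}
Suppose that the stages before $\nu$ have been carried out. Then
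\begin{equation}\label{eq:cauchy}
\|A_{i'}-A_i\|\le4\zeta e^{-\kappa t_i}\qquad(i\le i'\le\nu),
\end{equation}
so Lemma~\ref{lem:drift} applies to any two of the states constructed so far.

\textit{The errors.} We have $\err_0=\err_d=0$. Let $j\in J_\nu\setminus\{0,d\}$, and let $T_{\nu_0}$ be the last time, up to $T_\nu$, at which $j$ was inserted, say into $(p,q]$. A split does not change the affine functions belonging to $p$ and $q$. So \eqref{eq:birth}, (II) and \eqref{eq:time} give
\[
(q-p)\err_j^{\nu_0}=\ell_{pjq}\big(F^{\nu_0}(t_{\nu_0})\big)+(q-j)\err_p^{\nu_0-1}+(j-p)\err_q^{\nu_0-1}+O(1)=O(1).
\]
This bound does not depend on any earlier error.

For $\nu_0\le i<\nu$ we have $F_j^i(t_{i+1})=F_j^{i+1}(t_{i+1})$. Indeed, either $t_{i+1}=T_{i+1}$, or a split occurs and the two affine functions coincide. The value of $a_j$ in $\sigma_i$ is nondecreasing in this range. So these stages fall into at most $m+1$ runs on which it is constant. In the first stage of a run, the error changes by $O(1)$, by (II). Over all the other stages of the run together, it changes by $O(1)$, by Lemma~\ref{lem:drift}(a). Hence $|\err_j^\nu|\le C_1$ for a constant $C_1$.

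\textit{The blocks.} The initial block is $O(1)$-round, because $A_0$ and $t_0$ are fixed and good forms exist. Let $\nu\ge1$. We first show that all blocks are $O(1)$-round after the default step of stage $\nu-1$. For mixed blocks this is (III).

Let $(p,q]$ be pure. Let $\nu_0$ be least such that $(p,q]$ is a pure block of each of $\sigma_{\nu_0},\dots,\sigma_{\nu-1}$. Then $\nu_0>0$, since the only block of $\sigma_0$ is mixed. By \eqref{eq:mixed}, the block was not created by a merge at $T_{\nu_0}$. So it was either created by a split or was a mixed block of $\sigma_{\nu_0-1}$. In both cases it was $H_1$-round at the start of stage $\nu_0$. The stages since then fall into at most $2m+1$ runs on which $(a_p,a_q)$ is constant. By (II) and Lemma~\ref{lem:drift}(b), each run changes the block norm by a bounded factor. So the block is still $O(1)$-round, with the same good form if $q=d$.

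It remains to consider the third part of the stage. A split creates $H_1$-round blocks. If $(p,j]$ and $(j,q]$ merge, then $\log\mu_{pj}$ and $\log\mu_{jq}$ both equal $f_q(T_\nu)+O(1)$, by the bound on the errors. Hence $\mu_{pj}\asymp\mu_{jq}\asymp\mu_{pq}$. A nonzero vector of the merged lattice either belongs to the lower block lattice or has nonzero image in the upper one. So it has norm $\gtrsim1$. If $q=d$, the good form in $V_j^\circ\subset V_p^\circ$ remains bounded. Thus all blocks are $H$-round for a constant $H$.

\textit{Continuing.} The constants $C_1$ and $H$ do not depend on $\nu$ or $T$. By \eqref{eq:time},
\begin{equation}\label{eq:shift}
|t_i-T_i|\le dmnC_1\qquad(i\le\nu+1).
\end{equation}
So stage $\nu$ can be carried out, provided that $T\ge s(H)+2dmnC_1$.
\end{proof}

\subsubsection{The limit set}

By \eqref{eq:cauchy}, every sequence of choices converges to some $A\in U$, with $\|A-A_\nu\|\le4\zeta e^{-\kappa t_\nu}$. We check that $A$ has the required properties, and then estimate the dimension. Put $x_\nu=g_{t_\nu}u_{A_\nu}$.

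\subsubsection*{The successive minima}

By Lemma~\ref{lem:bounded} and \eqref{eq:shift}, at the start of stage $\nu$ we have $\mu_{pq}\asymp e^{f_i(T_\nu)}$ for $p<i\le q$. An integer vector outside $V_p$ has nonzero image in the lattice of $(p,q]$ or of a higher block. Roundness therefore gives
\begin{equation}\label{eq:outside}
|x_\nu z|\gtrsim e^{f_i(T_\nu)}\qquad(z\in\Z^d\setminus V_p,\ \ p<i\le q).
\end{equation}
Thus $\lambda_i(x_\nu\Z^d)\gtrsim e^{f_i(T_\nu)}$ for all $i$. Since $F_d=0$, Minkowski's second theorem gives
\[
\lambda_i(x_\nu\Z^d)\asymp e^{f_i(T_\nu)}.
\]
For $t_\nu\le t\le t_{\nu+1}$, the matrix $g_tu_Ax_\nu^{-1}$ and its inverse are bounded in terms of $T$. Hence $\hh_A-\ff$ is bounded.

\subsubsection*{The grids}

Let $\gamma\in\Gamma$ and $\xi\in\Z^d+\widetilde\gamma$. Suppose first that $\gamma\in\Gamma'$. The good form $w$ of the top block $(p,d]$ satisfies
\[
\epsilon_0\le|w(\xi)|\le H\mu_{pd}^{-1}|x_\nu\xi| .
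\]
So $|x_\nu\xi|\gtrsim\lambda_d(x_\nu\Z^d)$.

Suppose next that $\gamma$ is rational. Let $(p,q]$ be the block containing $d-k+1$, so that $d-p\ge k$. By admissibility and \eqref{eq:basis}, some form in $V_p^\circ$ is non-integral at $\widetilde\gamma$, and hence nonzero at $\xi$. Thus $N\xi\in\Z^d\setminus V_p$, and \eqref{eq:outside} gives $|x_\nu\xi|\gtrsim\lambda_{d-k+1}(x_\nu\Z^d)$.

Passing from $x_\nu$ to $g_tu_A$ as before, we bound $\Delta_A(t)/\lambda_{d-k+1}(g_tu_A\Z^d)$ from below for $t\ge t_0$. On $[0,t_0]$ this ratio is positive and continuous. So $A\in\Far^\Gamma$.

\subsubsection*{The dimension}

By Lemma~\ref{lem:default} and \eqref{eq:shift}, there is $c\in(0,1)$, independent of $T$, such that at stage $\nu$ we can always retain exactly
\[
n_\nu=\Big\lceil c\exp\Big(\kappa\int_{T_\nu}^{T_{\nu+1}}\delta(\ff,t)\,dt\Big)\Big\rceil
\]
choices of $A_{\nu+1}$. Choose uniformly among them at each stage, and let $\mathsf m$ be the distribution of the limit $A$. It is supported on the compact set of all such limits.

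Suppose that two sequences of choices first differ at $A_i$, with $i\le\nu$. They have the same $t_i$, and their limits are at distance at least $(1-8\zeta)e^{-\kappa t_i}\gtrsim e^{-\kappa T_\nu}$. So there is a constant $c'>0$ such that every ball of radius $c'e^{-\kappa T_\nu}$ has $\mathsf m$-measure at most
\[
\prod_{i<\nu}n_i^{-1}\le c^{-\nu}\exp\Big(-\kappa\int_{T_0}^{T_\nu}\delta(\ff,t)\,dt\Big).
\]
We have $\nu\le T_\nu/T$ and $T_{\nu+1}/T_\nu\to1$. Hence, at every point, the lower and upper local dimensions of $\mathsf m$ are at least
\[
\underline\delta(\ff)-\frac{\log(1/c)}{\kappa T}\qquad\text{and}\qquad\overline\delta(\ff)-\frac{\log(1/c)}{\kappa T}
\]
respectively. By the mass distribution principle \cite[Proposition 2.3]{Falconer}, these are lower bounds for the Hausdorff and packing dimensions of the set of limits.

By Lemma~\ref{lem:sep}(a), for every $T$ the modified template lies at bounded distance from the original one, and its values of $\underline\delta$ and $\overline\delta$ are no smaller. Letting $T\to\infty$ proves Proposition~\ref{prop:main}, and with it Theorems~\ref{thm:far}, \ref{thm:finite} and~\ref{thm:one}. \qed

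\end{document}
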